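\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal B}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\BO}{\B_\Omega}
\newcommand{\sone}{\mathsf S_1}
\newcommand{\sfin}{\mathsf S_{\mathrm{fin}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sub}{\subseteq}

\title[Borel's Conjecture for the Borel Menger property]
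{The consistency of Borel's Conjecture\\ for the Borel Menger property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is consistent that every uncountable set of reals can be
mapped onto a dominating family by a Borel function. This solves a problem of
Pawlikowski and Rec{\l}aw. In our model all the Scheepers--Tsaban selection
principles for Borel covers, and also the hereditary Menger property, are
equivalent to countability. The proof introduces a proper $\w^\w$-bounding
forcing that codes an arbitrary function on the ground model reals. It shows
that $\fd=\aleph_1$ is consistent with every real function on a set of
$\aleph_1$ reals being both Borel and $\sigma$-continuous. We also show that CH
yields a Borel-cover $\gamma$-set whose square has the whole Cantor space as a
Borel image. Consequently, all five numbered problems in Scheepers and Tsaban's
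\emph{The combinatorics of Borel covers} are independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{Menger} if from each sequence of open covers one can select
finite subfamilies that together cover it. The same property for countable
Borel covers is denoted $\sfin(\B,\B)$. Scheepers and Tsaban \cite{ST}, whose
notation we follow, showed that the classical selection principles for
countable Borel covers reduce to seven properties of sets of reals:
\begin{gather*}
\sone(\BO,\BG),\quad \sone(\BO,\BO),\quad \sone(\B,\B),\quad \sone(\BG,\BG),\\
\sfin(\BO,\BO),\quad \sone(\BG,\BO),\quad \sone(\BG,\B).
\end{gather*}
The first is the strongest, and countable sets have it. The last is the
weakest. It is equivalent to $\sfin(\B,\B)$, and it holds for $X$ if and only
if no Borel image of $X$ in $\w^\w$ is dominating
\cite[Theorem 6 and Section 5]{ST}.

\emph{Borel's Conjecture} for a property is the statement that only countable
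sets of reals have it. For the first three properties its consistency follows
from Laver's theorem \cite{La}. For the fourth it follows from Miller's model
with no uncountable $\sigma$-sets \cite{Mi79}. The remaining three cases have
been open. The problem for $\sfin(\B,\B)$ goes back to Pawlikowski and
Rec{\l}aw \cite{PR}; see \cite[Problems 45 and 46]{ST} and
\cite[Section 3.3]{Ts}.

Every set of size less than the dominating number $\fd$ has these three
properties, so a model of the conjecture must satisfy $\fd=\aleph_1$. One
therefore has to add complicated Borel functions on \emph{arbitrary} sets of
size $\aleph_1$ while keeping $\fd$ small. The usual tool for adding such
functions, almost disjoint coding, adds Cohen reals. We construct a coding
forcing that adds no unbounded reals.

Recall that a function is \emph{$\sigma$-continuous} if its domain is a
countable union of sets on each of which it is continuous.

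\begin{mainthm}\label{A}
If ZFC is consistent, then so is ZFC together with $\fd=\aleph_1$,
$\fc=\aleph_2$, and the following statement. For every $X\sub2^\w$ with
$|X|\le\aleph_1$:
\begin{enumerate}
\item every function $f:X\to2^\w$ extends to a Borel function on $2^\w$;
\item every function $f:X\to2^\w$ is $\sigma$-continuous;
\item every subset of $X$ is a relative $G_{\delta\sigma}$ set.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{Bthm}
In the model of Theorem \ref{A}, every uncountable separable metrizable space
has a $G_\delta$ subspace that can be mapped continuously onto a dominating
subset of $\w^\w$. Hence, in this model:
\begin{enumerate}
\item every uncountable set of reals has a dominating Borel image, so Borel's
Conjecture holds for all seven properties;
\item every hereditarily Menger metrizable space is countable.
\end{enumerate}
\end{mainthm}

Theorem \ref{Bthm} contrasts with the Fremlin--Miller theorem \cite{FM} that,
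in ZFC, there is a Menger set of reals that is not $\sigma$-compact.

The closest predecessors of Theorem \ref{A} are the following. Judah and Shelah
\cite{JS} obtained a model of $\fd=\aleph_1$ containing a $Q$-set, that is,
\emph{some} uncountable set of reals all of whose subsets are relatively
$G_\delta$. Miller \cite{Mi05}, answering a question of Zapletal, proved the
consistency of $\fb<\mathfrak z$, where $\mathfrak z$ is the least size of a
partial function on the reals with no Borel extension. Theorem \ref{A} gives
$\fd<\mathfrak z$. Banakh \cite[Problem 3]{Ba} asked whether
$\fc_\sigma\le\fb$, where $\fc_\sigma$ is the least size of a partial real
function that is not $\sigma$-continuous. Theorem \ref{A} gives
$\fd<\fc_\sigma$.

The Borel class in Theorem \ref{A}(3) is optimal. By a classical result of
Rothberger, $\fb=\aleph_1$ yields a set of size $\aleph_1$ concentrated on a
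countable subset, and that subset is not relatively $G_\delta$.

The other numbered problems of \cite{ST} (19, 21 and 50) concern finite powers
of sets in the classes $\sone(\BO,\BG)$, $\sone(\BO,\BO)$ and
$\sfin(\BO,\BO)$. It has also been asked whether the last two classes are
hereditary \cite{BT,OT,Ts}. Under CH, Brendle \cite{Br} constructed an
uncountable member of the first class, and Miller \cite{Mi03} showed that the
first class is not hereditary. A short construction, independent of our
forcing, gives the following.

\begin{mainthm}\label{Cthm}
Assume CH. There are $Y\sub X\sub2^\w$ such that $X$ satisfies
$\sone(\BO,\BG)$, some Borel function maps $X^2$ onto $2^\w$, and $Y^2$ is not
Menger.
\end{mainthm}

\begin{cor}\label{indep}
Each of the following statements is independent of ZFC.
\begin{enumerate}
\item There is an uncountable set of reals with property $\mathsf P$. Here
$\mathsf P$ is any one of $\sone(\BG,\B)$, $\sone(\BG,\BO)$, $\sfin(\BO,\BO)$
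and ``hereditarily Menger''.
\item $\mathsf P$ is preserved by finite powers. Here $\mathsf P$ is any one of
$\sone(\BO,\BG)$, $\sone(\BO,\BO)$ and $\sfin(\BO,\BO)$.
\item All finite powers of every $\sone(\BO,\BO)$ set satisfy $\sone(\B,\B)$.
\item All finite powers of every $\sfin(\BO,\BO)$ set satisfy $\sone(\BG,\B)$.
\item $\mathsf P$ is hereditary. Here $\mathsf P$ is $\sone(\BO,\BO)$ or
$\sfin(\BO,\BO)$.
\end{enumerate}
\end{cor}

\subsection*{The idea of the forcing}
As in almost disjoint coding, the generic object labels nodes of binary trees.
We use countably many trees. For each ground model real $x$, in all but
finitely many of the trees, the labels along $x$ will eventually spell out
$f(x)$, with long stretches of blanks between the letters.

A condition is a compact set of labelings. We require that if finitely many
branches can be kept blank, then so can all nearby tuples of branches. By
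compactness, a dense set of conditions can then be replaced by finitely many of
its members at little cost. This is the source of $\w^\w$-bounding.

The difficulty is to ensure that, after infinitely many such steps, it is still
possible to write on all but countably many branches. Each step may lose
countably many branches, and these could accumulate to a perfect set. To
prevent this we fix a well-ordering of the reals and require each lost branch
to be locally the largest lost branch. In a fusion the local maxima can be kept
from increasing. They therefore stabilize, and no new branch is lost at the
limit.

\section{Good sets of labelings}\label{sec:good}

In Sections \ref{sec:good}--\ref{sec:forcing} we assume CH and fix a bijection
$\rk:2^\w\to\w_1$.

\subsection*{Labelings and cells}
Let $Z=\w\times2^\w$. The sets $\{m\}\times2^\w$ are its \emph{columns}. For
$z=(m,x)\in Z$ put $\rk z=\rk x$ and $z\res j=(m,x\res j)$. Each column has
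exactly one point of each rank. For $\delta<\w_1$, the set
$Z_\delta=\{z:\rk z<\delta\}$ is countable.

The elements of $\w\times2^{<\w}$ are \emph{nodes}. Let
\[
H=\{0,1,\#,\square\}^{\w\times2^{<\w}}
\]
be the compact space of \emph{labelings}. The symbol $\square$ is the
\emph{blank}. The letters $U,U'$ denote clopen subsets of $H$.

A \emph{ray} is a pair $(z,n)\in Z\times\w$. Its \emph{end} is $z$, and its
nodes are the $z\res j$ with $j\ge n$. For $h\in H$, let $w(h,z,n)$ be the
finite or infinite word obtained by deleting the blanks from
\[
h(z\res n),\ h(z\res(n+1)),\ \dots.
\]
We say that $h$ \emph{writes} $y\in2^\w$ \emph{at} $z$ if $w(h,z,n)=\#y$ for
some $n$.

Let $R$ be the topological sum of the spaces $(Z\times\w)^k$, $k\ge0$. It is
the space of finite tuples of rays, and it is locally compact, zero-dimensional
and second countable. Juxtaposition of tuples denotes concatenation. For
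$\bar r\in R$ let
\[
[\bar r]=\{h\in H: h\text{ is blank at every node of every ray of }\bar r\}.
\]
The relation $h\in[\bar r]$ is closed in $H\times R$. A \emph{cell} is a set of
the form $U\cap[\bar r]$. Cells are compact, and the intersection of two cells
is a cell. For $K\sub H$ put
\[
R(K)=\{\bar r\in R:K\cap[\bar r]\neq\emptyset\}.
\]
If $K$ is compact, then $R(K)$ is closed.

\subsection*{Tests and obstructions}
A \emph{test} is a triple $\pi=(\bar r,(z,n),a)$, where $\bar r\in R$, $(z,n)$
is a ray, $z$ is not an end of a ray of $\bar r$, and $a\in\{0,1,\#,*\}$. We
call $z$ the \emph{target} of $\pi$, and put $\rk\pi=\rk z$. The tests form an
open subspace $\Pi$ of $R\times(Z\times\w)\times\{0,1,\#,*\}$. Define
\[
\begin{array}{lll}
A_\pi=[\bar r], &
B_\pi=\{h\in[\bar r]:w(h,z,n)\text{ is finite}\} & \text{if }a=*,\\[3pt]
A_\pi=[\bar r\,(z,n)], &
B_\pi=\{h\in[\bar r]:w(h,z,n)=a\} & \text{if }a\ne*.
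\end{array}
\]
Thus a test asks, while $\bar r$ is kept blank, either to stop writing along
$z$, or to write exactly one letter on a ray that could have been left blank.

In both cases $A_\pi=[\sigma(\pi)]$, for a continuous map $\sigma:\Pi\to R$.
The set $B_\pi$ is the increasing union of the sets
$B^j_\pi=B_\pi\cap[(z,j)]$, $j\in\w$. Each of these is a cell:
\begin{equation}\label{Bj}
B_\pi^j=U^j_\pi\cap[\bar r\,(z,j)].
\end{equation}
Here $U_\pi^j=H$ if $a=*$. Otherwise $U_\pi^j$ says that one of the nodes
$z\res i$, $n\le i<j$, has label $a$ and the others are blank. For fixed $j$,
the clopen set $U^j_\pi$ is a locally constant function of $\pi$.

A test $\pi$ is an \emph{obstruction} of $K\sub H$ if $K$ meets $A_\pi$ but
does not meet $B_\pi$. Let $\Ob(K)$ be the set of obstructions of $K$. The set
of \emph{exceptional points} of $K$ is
\[
\Exc(K)=\{z: z\text{ is the target of an obstruction of $K\cap U$, for some
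clopen }U\}.
\]
Directly from the definitions,
\begin{equation}\label{union}
\Ob(K\cup L)\sub\Ob(K)\cup\Ob(L),
\end{equation}
and, whenever $z$ is not an end of $\bar s$,
\begin{equation}\label{shift}
(\bar r,(z,n),a)\in\Ob(K\cap[\bar s])\iff(\bar s\bar r,(z,n),a)\in\Ob(K).
\end{equation}
It follows that
\begin{equation}\label{exc}
\begin{aligned}
\Exc(K\cup L)&\sub\Exc(K)\cup\Exc(L),\\
\Exc(K\cap U\cap[\bar s])&\sub\Exc(K)\cup\{\text{ends of }\bar s\}.
\end{aligned}
\end{equation}

\begin{defn}
Let $K\sub H$ be compact.
\begin{enumerate}
\item $K$ is \emph{stable} if $R(K\cap U)$ is open for every clopen $U$.
\item $K$ is \emph{ranked} if every $\pi\in\Ob(K)$ has a neighborhood in which
all obstructions of $K$ have rank at most $\rk\pi$.
\item $K$ is \emph{good} if it is stable and $K\cap C$ is ranked for every cell
$C$.
\end{enumerate}
\end{defn}

\begin{lem}\label{basic}\
\begin{enumerate}
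\item If $K$ is stable, then $\{\pi:K\cap A_\pi\ne\emptyset\}$ is clopen, and
the sets $\{\pi:K\cap B^j_\pi\ne\emptyset\}$ and
$\{\pi:K\cap B_\pi\ne\emptyset\}$ are open. Hence $\Ob(K)$ is closed in $\Pi$.
\item If $K$ is good, then every test $\pi$ has a neighborhood in which all
obstructions of $K$ have rank at most $\rk\pi$.
\item Good sets are closed under intersections with cells and under finite
unions.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first set is $\sigma^{-1}[R(K)]$. For the others use \eqref{Bj} and
the local constancy of $U_\pi^j$.

(2) If $\pi\in\Ob(K)$, this holds because $K$ is ranked. Otherwise, by (1),
some neighborhood of $\pi$ contains no obstruction.

(3) We have $R(K\cap U\cap[\bar s])=\{\bar r:\bar s\bar r\in R(K\cap U)\}$. So
intersection with a cell preserves stability, and hence goodness. Finite unions
preserve stability because $R(K\cup L)=R(K)\cup R(L)$. If $K$ and $L$ are good
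and $C$ is a cell, then $(K\cup L)\cap C$ is ranked, by \eqref{union} and by
(2) applied to $K\cap C$ and $L\cap C$.
\end{proof}

The next lemma reduces the verification of goodness to countably many cells.

\begin{lem}\label{reduce}
Let $K$ be stable and $\delta<\w_1$. Suppose that $\Exc(K)\sub Z_\delta$, and
that $K\cap U\cap[\bar s]$ is ranked whenever all ends of $\bar s$ lie in
$Z_\delta$. Then $K$ is good.
\end{lem}

\begin{proof}
Let $U\cap[\bar s]$ be any cell, and let $\pi$ be an obstruction of
$L=K\cap U\cap[\bar s]$, with target $z$.

Suppose that $\rk z\ge\delta$. By \eqref{exc}, the target of each obstruction
of $L$ lies in $Z_\delta$ or is one of the finitely many ends of $\bar s$. So
the obstructions close enough to $\pi$ have targets in $Z_\delta\cup\{z\}$, and
their ranks are at most $\rk z$.

Suppose that $\rk z<\delta$. Let $\bar s_0$ consist of the rays of $\bar s$
with end $z$, and let $\bar s_1$ consist of the others. The map
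$(\bar r,t,a)\mapsto(\bar s_1\bar r,t,a)$ is a continuous, rank-preserving map
from a neighborhood of $\pi$ into $\Pi$. By \eqref{shift}, it sends
obstructions of $L$ to obstructions of $K\cap U\cap[\bar s_0]$. The latter set
is ranked by hypothesis, so $\pi$ has the required neighborhood.
\end{proof}

\begin{lem}\label{top}
$H$ is good and $\Exc(H)=\emptyset$.
\end{lem}

\begin{proof}
Let $U$ depend only on the labels of a finite set $F$ of nodes. Given
$h\in U\cap[\bar r]$, make all labels outside $F$ blank. The resulting labeling
lies in $U\cap[\bar r']$ for all $\bar r'$ close to $\bar r$. So $H$ is stable.

Now let $\pi=(\bar r,(z,n),a)$ and $h\in U\cap A_\pi$. Choose $j\ge n$ such
that no node of the ray $(z,j)$ lies in $F$ or on a ray of $\bar r$. Make $h$
blank on $(z,j)$ and then, if $a\ne*$, give $z\res j$ the label $a$. The result
lies in $U\cap B_\pi$. Thus $\Ob(U)=\emptyset$. Apply Lemma \ref{reduce} with
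$\delta=0$.
\end{proof}

\section{Fusion}\label{sec:fusion}

Let $N\sub\Pi$ be compact and open. We say that $N$ is \emph{active} for $K$ if
$K$ meets $A_\pi$ for every $\pi\in N$. For good $K$ put
\[
\rho(K,N)=\max\{\rk\pi:\pi\in\Ob(K)\cap N\},
\]
with value $-1$ if $\Ob(K)\cap N=\emptyset$. The maximum exists: $\Ob(K)\cap N$
is compact, so it is covered by finitely many of the neighborhoods witnessing
that $K$ is ranked.

For the rest of this section fix a closed set $S\sub Z$, possibly empty. A
tuple of rays is \emph{$S$-free} if none of its ends lies in $S$. A test
$(\bar r,(z,n),a)$ is $S$-free if $\bar r$ is $S$-free and $z\notin S$. These
tuples and tests form open subspaces $R^S\sub R$ and $\Pi^S\sub\Pi$. An
$S$-free cell is a set $U\cap[\bar r]$ with $\bar r\in R^S$. If $\pi\in\Pi^S$,
then $A_\pi$ and all $B_\pi^j$ are $S$-free cells. Fix also:
\begin{itemize}
\item a sequence $C_0=H,C_1,C_2,\dots$ of $S$-free cells;
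\item compact open sets $R_0\sub R_1\sub\cdots$ with union $R^S$, such that
$R_0$ contains the empty tuple;
\item an enumeration $N_0,N_1,\dots$ of all compact open subsets of $\Pi^S$.
\end{itemize}

\begin{defn}
Let $L$ be good and $l\in\w$. A set $W\sub H$ \emph{$l$-approximates} $L$ if
the following hold for all $C\in\{C_0,\dots,C_l\}$ and
$N\in\{N_0,\dots,N_l\}$.
\begin{itemize}
\item[(A1)] $W\cap C$ meets $[\bar r]$ for every
$\bar r\in R(L\cap C)\cap R_l$.
\item[(A2)] If $N$ is active for $L\cap C$, then $N$ is active for $W\cap C$,
and $W\cap C$ meets $B_\pi$ for every $\pi\in N$ with
$\rk\pi>\rho(L\cap C,N)$.
\item[(A3)] For each $j$, if $L\cap C$ meets $B^j_\pi$ for all $\pi\in N$, then
so does $W\cap C$.
\end{itemize}
\end{defn}

Each clause is preserved when $W$ is enlarged. If $L\ne\emptyset$, then (A1)
for $C_0$ and the empty tuple gives $W\neq\emptyset$.

\begin{lem}[Finite approximation]\label{approx}
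Let $L$ be good. Let $\cD$ be a family of good sets whose union meets every
$S$-free cell that meets $L$. Then for each $l$ there is a finite $\cF\sub\cD$
such that $\bigcup\cF$ $l$-approximates $L$.
\end{lem}

\begin{proof}
It suffices to treat each clause separately, for a single pair $C,N$.

For (A1), let $\bar r\in R(L\cap C)\cap R_l$. Some $D\in\cD$ meets the $S$-free
cell $C\cap[\bar r]$. Thus the open sets $R(D\cap C)$, $D\in\cD$, cover the
compact set $R(L\cap C)\cap R_l$, and finitely many of them suffice.

For (A3), only the least $j$ satisfying the hypothesis matters, if there is
one. The open sets $\{\pi:D\cap C\cap B_\pi^j\ne\emptyset\}$, $D\in\cD$, cover
$N$, and again finitely many suffice.

For (A2), assume that $N$ is active for $L\cap C$, and put
$\alpha=\rho(L\cap C,N)$. By compactness it is enough to find, for each
$\pi\in N$, at most two members of $\cD$ whose union satisfies the requirement
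at all tests in a neighborhood of $\pi$. Choose $D\in\cD$ meeting
$C\cap A_\pi$. Then $D$ meets $C\cap A_{\pi'}$ for all $\pi'$ near $\pi$.

If $\rk\pi>\alpha$, then $\pi\notin\Ob(L\cap C)$, so $L$ meets
$C\cap B_\pi^j$ for some $j$. Choose $D'\in\cD$ meeting this cell. Then $D'$
meets $C\cap B_{\pi'}$ for all $\pi'$ near $\pi$, and $D\cup D'$ works.

If $\rk\pi\le\alpha$, then by Lemma \ref{basic}(2) all obstructions of
$D\cap C$ near $\pi$ have rank at most $\alpha$. So $D$ meets
$C\cap B_{\pi'}$ for all $\pi'$ near $\pi$ with $\rk\pi'>\alpha$, and $D$ alone
works.
\end{proof}

\begin{defn}
A \emph{fusion sequence} consists of nonempty good sets $L_l$ and compact sets
$K_l\sub H$, for $l\in\w$, such that:
\begin{itemize}
\item[(F1)] $L_l\sub K_l$ and $K_{l+1}\sub K_l$;
\item[(F2)] $L_{l+1}$ $l$-approximates $L_l$;
\item[(F3)] $R(K_l\cap C_i)\cap R_l=R(L_l\cap C_i)\cap R_l$ for all $i\le l$.
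\end{itemize}
Its \emph{limit} is the nonempty compact set $\bigcap_lK_l$.
\end{defn}

The sets $L_l$ need not decrease. If they do, one may take $K_l=L_l$.

\begin{lem}[Fusion]\label{fusion}
Let $K$ be the limit of a fusion sequence, and let $C=C_i$ for some $i$.
\begin{enumerate}
\item $R(K\cap C)\cap R^S$ is open.
\item If $\pi$ is an $S$-free obstruction of $K\cap C$, then its target is the
target of an obstruction of $L_l\cap C$, for some $l$.
\item If $\pi$ is an $S$-free obstruction of $K\cap C$, then it has a
neighborhood in which all obstructions of $K\cap C$ have rank at most $\rk\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1) and compactness, a closed set that meets $L_l$ for all large $l$ also
meets $K$. We claim that
\begin{equation}\label{stabil}
R(K\cap C)\cap R_l=R(L_l\cap C)\cap R_l\qquad(l\ge i).
\end{equation}
The inclusion $\sub$ follows from (F3). If $\bar r$ belongs to the right side,
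then by (A1) and induction $C\cap[\bar r]$ meets $L_k$ for all $k\ge l$, so it
meets $K$. This proves \eqref{stabil}, and (1) follows.

Let $\cN$ be the family of compact open sets $N\sub\Pi^S$ that are active for
$K\cap C$. By (1), all sufficiently small compact open neighborhoods of an
$S$-free obstruction of $K\cap C$ belong to $\cN$.

Let $N\in\cN$. The compact set $\sigma[N]$ is contained in $R_l$ for all large
$l$. By \eqref{stabil}, $N$ is active for $L_l\cap C$ for all large $l$. By
(A2), the sequence $\rho(L_l\cap C,N)$ is eventually nonincreasing, and hence
eventually constant. Denote its eventual value by $\rho(N)$. Clearly
$N'\sub N$ implies $\rho(N')\le\rho(N)$.

Suppose that $\rho(N)=-1$, and take $l$ large. Then $L_l\cap C$ meets $B_\pi$
for all $\pi\in N$. By Lemma \ref{basic}(1) and compactness, there is a single
$j$ such that it meets $B_\pi^j$ for all $\pi\in N$. By (A3) the same is true
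of every later $L_k\cap C$. Since $B_\pi^j$ is closed, it is true of $K\cap C$.
Thus, if $N\in\cN$ contains an obstruction of $K\cap C$, then $\rho(N)\ge0$.

Now let $\pi$ be an $S$-free obstruction of $K\cap C$. Choose $N\in\cN$
containing $\pi$ with $\alpha=\rho(N)$ as small as possible. We have seen that
$\alpha\ge0$. Shrinking $N$, we may assume that the targets of all its members
lie in one column. Let $z$ be the unique point of rank $\alpha$ in that column.

Every compact open $N'$ with $\pi\in N'\sub N$ has $\rho(N')=\alpha$. It
therefore contains an obstruction of some $L_l\cap C$ with target $z$. Since
$N'$ can be arbitrarily small, the target of $\pi$ is $z$. This proves (2). It
also shows that, for every $S$-free obstruction $\pi'$ of $K\cap C$,
\[
\rk\pi'=\min\{\rho(N'):\pi'\in N'\in\cN\}.
\]
In particular, every obstruction $\pi'\in N$ of $K\cap C$ satisfies
$\rk\pi'\le\rho(N)=\rk\pi$. This proves (3).
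\end{proof}

\section{The forcing}\label{sec:forcing}

Fix a function $f:2^\w\to2^\w$. A set $K\sub H$ \emph{codes} $x\in2^\w$ if
there is $m_0$ such that, for all $m\ge m_0$, every $h\in K$ writes $f(x)$ at
$(m,x)$. The sets coding $x$ are closed under subsets and finite unions.

\begin{defn}
$\PP_f$ consists of the nonempty good sets $p$ for which there is
$\gamma<\w_1$ such that
\begin{enumerate}
\item $\Exc(p)\setminus Z_\gamma$ is finite, and
\item $p$ codes every $x$ with $\rk x<\gamma$.
\end{enumerate}
The order is inclusion; smaller sets are stronger.
\end{defn}

By Lemma \ref{top}, $H\in\PP_f$, with $\gamma=0$. Conditions are compact
subsets of $H$, so $|\PP_f|\le\fc=\aleph_1$. Lemma \ref{basic}(3) and
\eqref{exc} give:
\begin{equation}\label{cellcond}
\text{if $p\in\PP_f$ and $C$ is a cell meeting $p$, then $p\cap C\in\PP_f$.}
\end{equation}

\begin{lem}\label{dense}
For each $x\in2^\w$, the conditions coding $x$ are dense in $\PP_f$.
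\end{lem}

\begin{proof}
Let $p\in\PP_f$, with witness $\gamma$. Let $\delta>\gamma$ be any countable
ordinal with $\Exc(p)\sub Z_\delta$. We find a condition $q\sub p$ that codes
all reals of rank less than $\delta$.

List the reals with rank in $[\gamma,\delta)$ as $x_0,x_1,\dots$; the list may
be finite. Choose $m_0$ larger than the index of every column meeting
$\Exc(p)\setminus Z_\gamma$, and let $S$ be the set of all points $(m,x_i)$
with $m\ge m_0+i$. Then $S$ meets each column in a finite set, so it is closed.
Also
\[
S\sub Z_\delta\setminus(Z_\gamma\cup\Exc(p)).
\]
We use Section \ref{sec:fusion} with this $S$, letting $C_0=H,C_1,\dots$ list
all cells $U\cap[\bar s]$ such that the ends of $\bar s$ lie in
$Z_\delta\setminus S$.

Choose a sequence $(z_l,a_l)$, $l\in\w$, with $z_l\in S$, such that for each
$z=(m,x)\in S$ the symbols $a_l$ with $z_l=z$ are, in order,
\[
*,\ \#,\ f(x)(0),\ f(x)(1),\ \dots.
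\]
Put $S_l=\{z_k:k<l\}$. For $z\in S_l$ let $v_l(z)$ be the word formed by the
symbols $a_k\ne*$ with $k<l$ and $z_k=z$. An \emph{$l$-block} is a set
$p\cap U\cap[\bar s]$ such that the set of ends of $\bar s$ is exactly $S_l$.
Blocks are good.

We construct a fusion sequence $(L_l,K_l)$ and numbers $n_z$, $z\in S$, such
that:
\begin{itemize}
\item[(i)] $L_l$ is a finite union of $l$-blocks;
\item[(ii)] $w(h,z,n_z)=v_l(z)$ for all $h\in L_l$ and $z\in S_l$;
\item[(iii)] $K_l$ is a relatively clopen subset of $p$, and $w(h,z,n_z)$
begins with $v_l(z)$ for all $h\in K_l$ and $z\in S_l$.
\end{itemize}
Start with $L_0=K_{-1}=p$. Suppose that $L_l\sub K_{l-1}$ and the numbers
$n_z$, $z\in S_l$, are given and satisfy (i) and (ii).

\smallskip\noindent\emph{Choice of $K_l$.}
Consider the set of all $h\in K_{l-1}$ such that
\begin{itemize}
\item $w(h,z,n_z)$ begins with $v_l(z)$ for each $z\in S_l$, and
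\item $h\notin C_i\cap[\bar r]$ whenever $i\le l$ and
$\bar r\in R_l\setminus R(L_l\cap C_i)$.
\end{itemize}
This set contains $L_l$. It is open in $p$, because each
$R_l\setminus R(L_l\cap C_i)$ is compact. Let $K_l$ be a relatively clopen
subset of $p$ lying between the compact set $L_l$ and this open set. Then (iii)
and (F3) hold, and $L_l\sub K_l\sub K_{l-1}$.

\smallskip\noindent\emph{Choice of $L_{l+1}$.}
Let $\cD$ be the family of all $(l+1)$-blocks $D\sub K_l$ such that
$w(g,z,n_z)=v_{l+1}(z)$ for all $g\in D$ and $z\in S_l$. We claim that
$\bigcup\cD$ meets every $S$-free cell that meets $L_l$.

Let $h\in L_l\cap U\cap[\bar r]$, with $\bar r\in R^S$. Choose $j$ such that,
for each $z\in S_l$, we have $j\ge n_z$ and $h\in[(z,j)]$. Choose a clopen $U'$
with $h\in U'\sub U$ and $p\cap U'\sub K_l$, all of whose members agree with
$h$ at the nodes $z\res i$ with $z\in S_l$ and $i<j$. Let $\bar r'$ consist of
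$\bar r$ and the rays $(z,j)$ for $z\in S_l\setminus\{z_l\}$. Then
\[
\pi=(\bar r',(z_l,j),a_l)
\]
is a test. Moreover $h\in p\cap U'\cap A_\pi$, since $a_l\ne*$ implies
$z_l\in S_l$. As $z_l\notin\Exc(p)$, there is $g\in p\cap U'\cap B_\pi$.

This $g$ lies in $U\cap[\bar r]$. It satisfies $w(g,z,n_z)=v_{l+1}(z)$ for
$z\in S_l$, and it is eventually blank along each $z\in S_{l+1}$. Therefore the
members of $p\cap U'$ that agree with $g$ at all nodes $z\res i$, with
$z\in S_{l+1}$ and $i\in\w$, form an $(l+1)$-block in $\cD$. This block
contains $g$, which proves the claim.

By Lemma \ref{approx}, there is a finite union $L_{l+1}$ of members of $\cD$
that $l$-approximates $L_l$. If $a_l=*$, then $z_l\notin S_l$ and
$v_{l+1}(z_l)$ is empty. In that case use (i) to choose $n_{z_l}$ with
$L_{l+1}\sub[(z_l,n_{z_l})]$. Now (i) and (ii) hold for $l+1$, and
$L_{l+1}\sub K_l$.

\smallskip\noindent\emph{The limit is a condition.}
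Let $q=\bigcap_lK_l\sub p$. By (iii), every $h\in q$ satisfies
$w(h,z,n_z)=\#f(x)$ for all $z=(m,x)\in S$. Since $p$ already codes the reals
of rank less than $\gamma$, the set $q$ codes all reals of rank less than
$\delta$.

It also follows that $R(q)\sub R^S$. Every clopen set is among the $C_i$, so
$q$ is stable by Lemma \ref{fusion}(1). Furthermore, an obstruction of a subset
of $q$ either is $S$-free or has its target in $S$. By (i) and \eqref{exc},
$\Exc(L_l)\sub\Exc(p)\cup S$. So Lemma \ref{fusion}(2) gives
\begin{equation}\label{excq}
\Exc(q)\sub\Exc(p)\cup S\sub Z_\delta.
\end{equation}

By Lemma \ref{reduce}, it remains to check that $q\cap C$ is ranked when
$C=U\cap[\bar s]$ and the ends of $\bar s$ lie in $Z_\delta$. If one of these
ends lies in $S$, then $q\cap C$ is empty. Otherwise $C$ is one of the $C_i$.
Let $\pi\in\Ob(q\cap C)$. If $\pi$ is $S$-free, apply Lemma \ref{fusion}(3). If
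not, its target $z$ lies in $S$, so $\rk z\ge\gamma$. By \eqref{exc} and
\eqref{excq}, the set $\Exc(q\cap C)\setminus Z_\gamma$ meets each column in a
finite set. Hence all obstructions of $q\cap C$ near $\pi$ have targets in
$Z_\gamma\cup\{z\}$, and their ranks are at most $\rk z$.

Thus $q$ is good, and $\delta$ witnesses that $q\in\PP_f$.
\end{proof}

\begin{lem}\label{proper}
$\PP_f$ is proper and $\w^\w$-bounding.
\end{lem}

\begin{proof}
Let $\theta$ be a sufficiently large regular cardinal. Let $M$ be a countable
elementary submodel of the sets hereditarily of size less than $\theta$, with
$f,\rk,\PP_f\in M$, and let $p\in\PP_f\cap M$. Put $\delta=M\cap\w_1$, so that
$Z\cap M=Z_\delta$. List the dense subsets of $\PP_f$ that belong to $M$ as
$\mathcal E_0,\mathcal E_1,\dots$.

We use Section \ref{sec:fusion} with $S=\emptyset$, letting $C_0=H,C_1,\dots$
list all cells $U\cap[\bar s]$ such that the ends of $\bar s$ lie in
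$Z_\delta$. Each individual $C_i$, $R_i$ and $N_i$ belongs to $M$.

We construct a decreasing sequence of sets $L_l\in M$, each a finite union of
conditions, starting with $L_0=p$. Given $L_l$, let
\[
\cD_l=\{r\in\mathcal E_l:r\sub L_l\}\in M.
\]
If a cell $C$ meets $L_l$, then by \eqref{cellcond} the set $L_l\cap C$
contains a condition, and hence a member of $\cD_l$. By Lemma \ref{approx}
there is a finite $\cF_l\sub\cD_l$ such that $L_{l+1}=\bigcup\cF_l$
$l$-approximates $L_l$. This assertion involves only finitely many parameters,
all in $M$. So we can choose $\cF_l\in M$, and then $\cF_l\sub M$.

With $K_l=L_l$ we have a fusion sequence. Let $q=\bigcap_lL_l$. Each
$\Exc(L_l)$ is a countable set belonging to $M$, so it is contained in
$Z_\delta$. By Lemma \ref{fusion}, $q$ is stable, $\Exc(q)\sub Z_\delta$, and
each $q\cap C_i$ is ranked. By Lemma \ref{reduce}, $q$ is good. If
$\rk x<\delta$, then by Lemma \ref{dense} the set of conditions coding $x$ is
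some $\mathcal E_l$. Then $L_{l+1}$ codes $x$, and so does $q$. Thus
$q\in\PP_f$, with witness $\delta$, and $q\sub p$.

Each $\cF_l$ is predense below $q$. Indeed, a condition $q'\sub q$ is covered
by the finitely many closed sets in $\cF_l$. One of them therefore contains a
nonempty relatively clopen subset of $q'$, and that subset is a condition by
\eqref{cellcond}. Since $\cF_l\sub\mathcal E_l\cap M$, the condition $q$ is
$(M,\PP_f)$-generic. This proves properness.

Finally, given a name $\dot g$ for an element of $\w^\w$, take $M$ containing
it. For each $n$, the set of conditions deciding $\dot g(n)$ is some
$\mathcal E_l$. So $q$ forces $\dot g(n)$ to be one of the finitely many values
decided by members of $\cF_l$. Hence $q$ forces that $\dot g$ is bounded by a
ground model function.
\end{proof}

Let $X\sub2^\w$. Call $h\in H$ a \emph{code for} a function $g:X\to2^\w$ if,
for each $x\in X$, the labeling $h$ writes $g(x)$ at $(m,x)$ for all but
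finitely many $m$. This property persists in larger models.

\begin{thm}\label{step}
Assume CH. For every $f:2^\w\to2^\w$ there is a proper $\w^\w$-bounding forcing
of size at most $\aleph_1$ that adds a code for the ground model function $f$.
\end{thm}

\begin{proof}
Let $G$ be $\PP_f$-generic. By \eqref{cellcond}, for each node $t$ there is a
condition in $G$ all of whose members give $t$ the same label. Call this label
$h_G(t)$. For $p\in G$, every basic neighborhood of $h_G$ meets $p$. So $h_G$
belongs to the closed set $p$ as reinterpreted in the extension.

Let $x$ be a ground model real. By Lemma \ref{dense}, there are $p\in G$ and
$m_0$ such that every member of $p$ writes $f(x)$ at $(m,x)$ for all
$m\ge m_0$. This is a $\mathbf\Pi^1_1$ statement about $x$, $f(x)$ and the
closed set $p$. By absoluteness it holds in the extension, and so it applies to
$h_G$.
\end{proof}

\section{The model}

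\begin{lem}\label{decode}
If $X\sub 2^\w$ and $f:X\to2^\w$ has a code, then $f$ is $\sigma$-continuous,
and there are $G_{\delta\sigma}$ sets $E_i\sub2^\w$ with
$E_i\cap X=\{x\in X:f(x)(i)=1\}$ for all $i$. In particular, $f$ extends to a
Borel function on $2^\w$.
\end{lem}

\begin{proof}
Let $h$ be a code for $f$. The sets
\[
X_{m,n}=\{x\in X:w(h,(m,x),n)=\#f(x)\}
\]
cover $X$. The function $f$ is continuous on $X_{m,n}$, because each finite
initial segment of this word is read from finitely many labels along $x$.

For $m,k,i\in\w$, let $E_{m,k,i}$ be the clopen set of all $x\in2^\w$ with the
following property. After the blanks are deleted from
$h(m,x\res0),\dots,h(m,x\res k)$, the remaining word has the form $u\#v$, where
$v$ is a binary word of length greater than $i$ and $v(i)=1$. If $h$ writes
$f(x)$ at $(m,x)$, then for all large $k$ we have $x\in E_{m,k,i}$ if and only
if $f(x)(i)=1$. So we may take
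\[
E_i=\bigcup_{m_0}\ \bigcap_{m\ge m_0}\ \bigcap_{k_0}\ \bigcup_{k\ge k_0}
E_{m,k,i}.
\]
The characteristic functions of the $E_i$ are the coordinates of a Borel
extension of $f$.
\end{proof}

We use the following standard results of Shelah; see \cite{Sh} or \cite{Ab}.
Assume GCH, and consider a countable support iteration of length $\w_2$ whose
iterands are forced to be proper, $\w^\w$-bounding and of size at most
$\aleph_1$. Then the iteration is proper, $\w^\w$-bounding and $\aleph_2$-c.c.
Every intermediate extension satisfies CH and $2^{\aleph_1}=\aleph_2$. In the
final extension $\fc\le\aleph_2$, and every set of at most $\aleph_1$ reals
belongs to an intermediate extension.

\begin{proof}[Proof of Theorem \ref{A}]
Over a model of GCH, iterate the forcings of Theorem \ref{step} with countable
support for $\w_2$ steps. By the usual bookkeeping, arrange that every partial
function from $2^\w$ to $2^\w$ that appears in an intermediate model is treated
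at some later stage. At that stage, extend it to a function $f$ on all the
current reals and force with $\PP_f$.

In the final model cardinals are preserved. The ground model reals are
dominating, so $\fd=\aleph_1$. Every $f:X\to2^\w$ with $X\sub2^\w$ and
$|X|\le\aleph_1$ lies in an intermediate model, and therefore has a code. Lemma
\ref{decode} gives (1) and (2). Applied to characteristic functions, it gives
(3). Finally, (3) implies $2^{\aleph_1}=\fc$, so $\fc=\aleph_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
Since $\fd=\aleph_1$, there is a $\le^*$-increasing dominating sequence
$(d_\alpha:\alpha<\w_1)$. Every uncountable subsequence of it is dominating.

Let $X$ be uncountable, separable and metrizable, and choose distinct points
$y_\alpha\in X$ for $\alpha<\w_1$. They form a separable metrizable space $Y$
of size less than $\fc$. Such a space is zero-dimensional, so it embeds in
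$2^\w$. The space $\w^\w$ also embeds in $2^\w$. By Theorem \ref{A}(2), the map
$y_\alpha\mapsto d_\alpha$ is continuous on an uncountable set $Y'\sub Y$. By
Kuratowski's extension theorem \cite[Theorem 3.8]{Ke}, this restriction extends
to a continuous map $\varphi:G\to\w^\w$ on a $G_\delta$ subset $G$ of $X$. The
range of $\varphi$ is dominating.

Extending $\varphi$ by a constant on $X\setminus G$ gives a Borel map with
dominating range. This proves (1). A continuous image of a Menger space in
$\w^\w$ is never dominating (Hurewicz; see \cite{JMSS}), so $G$ is not Menger.
Menger metrizable spaces are Lindel\"of and hence separable, so (2) follows.
\end{proof}

\section{Powers and subsets under CH}

We prove Theorem \ref{Cthm} by the method of shrinking perfect sets that goes
back to Galvin, Miller and Todor\v{c}evi\'c \cite{GM}; compare \cite{Br,Mi03}.
The additional observation is that a \emph{pair} of points in any Silver cube
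can carry arbitrary information.

Identify $2^\w$ with $\mathcal P(\w)$, and write $+$ for symmetric difference.
For $x\in2^\w$ and infinite $b\sub\w$ put
\[
Q(x,b)=\{y:x+y\sub b\},\qquad Q^*(x,b)=\{y:x+y\sub^*b\}.
\]

\begin{lem}\label{cubes}\
\begin{enumerate}
\item The intersection of a decreasing sequence of sets $Q^*(x_n,b_n)$,
$n\in\w$, contains some $Q^*(x,b)$.
\item Given $Q(x_0,b_0)$ and Borel sets $W_n\sub2^\w$, $n\in\w$, there is
$Q(x,b)\sub Q(x_0,b_0)$ such that $W_n\cap Q(x+s,b)$ is relatively clopen in
$Q(x+s,b)$, for all $n$ and all finite $s\sub\w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $b_{n+1}\sub^*b_n$ and $x_{n+1}+x_n\sub^*b_n$. Making finite
changes recursively, assume that $b_{n+1}\sub b_n\setminus\{\min b_n\}$ and
$x_{n+1}+x_n\sub b_n$. Take $x=\lim_nx_n$ and $b=\{\min b_n:n\in\w\}$.

(2) The countably many Borel functions $y\mapsto1_{W_n}(y+s)$ have continuous
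restrictions to one comeager subset $G$ of $Q(x_0,b_0)$. By the standard
description of comeager sets \cite[Section 2.2]{BJ}, there are
$x\in Q(x_0,b_0)$ and a partition of $b_0$ into nonempty finite sets $I_k$,
such that $G$ contains every $y\in Q(x_0,b_0)$ that agrees with $x$ on
infinitely many $I_k$. Take $b=\bigcup_kI_{2k}$. Then $Q(x,b)\sub G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Using CH, list all sequences of Borel subsets of $2^\w$ as
$(W_n^\alpha:n\in\w)$, and all elements of $2^\w\times\w^\w$ as
$(y_\alpha,g_\alpha)$, for $\alpha<\w_1$. We construct increasing countable
sets $X_\alpha$, and decreasing sets $T_\alpha$ of the form $Q^*(x,b)$, such
that $X_{\alpha+1}\setminus X_\alpha\sub T_\alpha$. Start with $X_0=\emptyset$
and $T_0=2^\w$. At a limit stage take the union of the earlier $X_\alpha$, and
apply Lemma \ref{cubes}(1) along a cofinal sequence.

At step $\alpha$, use Lemma \ref{cubes}(2) to find $x,b$ such that
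$Q^*(x,b)\sub T_\alpha$ and each $W^\alpha_n$ is relatively clopen in each
$Q(x+s,b)$, for finite $s$. Choose an infinite set
$a=\{a(0)<a(1)<\cdots\}\sub b$ such that $b\setminus a$ is infinite and
$a(n)\ge g_\alpha(n)$ for all $n$. Choose $u_\alpha,v_\alpha\in Q(x,b)$ with
\[
u_\alpha+v_\alpha=a,\qquad u_\alpha(a(n))=y_\alpha(n)\quad(n\in\w).
\]
Their common restriction to $b\setminus a$ is arbitrary. So we can also arrange
that neither is equal modulo finite to an earlier $u_\beta$ or $v_\beta$. Put
\[
X_{\alpha+1}=X_\alpha\cup\{u_\alpha,v_\alpha\}\cup\{x+s:s\text{ finite}\}.
\]

If some finite subset of $X_{\alpha+1}$ is contained in $W_n^\alpha$ for only
finitely many $n$, put $T_{\alpha+1}=T_\alpha$. Otherwise enumerate
$X_{\alpha+1}=\{t_k:k\in\w\}$, let $i_0=\min b$, and proceed recursively. Given
$i_k$, choose $n_k$, larger than its predecessors, such that $W^\alpha_{n_k}$
contains $t_0,\dots,t_k$ and all $x+s$ with $s\sub\{0,\dots,i_k\}$. By relative
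openness, there is $i_{k+1}>i_k$ in $b$ such that
\[
Q(x+s,\ b\setminus i_{k+1})\sub W^\alpha_{n_k}
\qquad\text{for all }s\sub\{0,\dots,i_k\}.
\]
Put $T_{\alpha+1}=Q^*(x,\{i_k:k\in\w\})$. If $y\in T_{\alpha+1}$, then for all
large $k$ we have $x+y\sub\{0,\dots,i_k\}\cup(b\setminus i_{k+1})$. Thus every
point of $X_{\alpha+1}\cup T_{\alpha+1}$ lies in $W^\alpha_{n_k}$ for all but
finitely many $k$.

Let $X=\bigcup_\alpha X_\alpha$. Then $X\sub X_{\alpha+1}\cup T_{\alpha+1}$ for
every $\alpha$. A countable Borel $\w$-cover of $X$ can be enumerated without
repetitions as $(X\cap W_n^\alpha:n\in\w)$ for some $\alpha$. Each finite
subset of $X$ is contained in infinitely many of its members, so step $\alpha$
selected a $\gamma$-subcover. By \cite[Lemma 22]{ST}, the existence of such
subcovers is equivalent to $\sone(\BO,\BG)$.

Let $Y=\{u_\alpha,v_\alpha:\alpha<\w_1\}$. Consider the $G_\delta$ set of pairs
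$(u,v)$ for which $u+v$ is infinite, and let $e(u,v)\in\w^\w$ be the increasing
enumeration of $u+v$. On this set the maps $e$ and
$(u,v)\mapsto u\circ e(u,v)$ are continuous. The second map sends
$(u_\alpha,v_\alpha)$ to $y_\alpha$. Extended by a constant, it is a Borel map
of $X^2$ onto $2^\w$.

Distinct members of $Y$ differ at infinitely many places. So $e$ is defined on
the complement of the diagonal in $Y^2$, which is an $F_\sigma$ subset of
$Y^2$. Its range there is dominating, since $e(u_\alpha,v_\alpha)\ge g_\alpha$.
The Menger property passes to $F_\sigma$ subsets, so $Y^2$ is not Menger.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
In the model of Theorem \ref{A}, each class mentioned consists exactly of the
countable sets. So (1) fails there, and (2)--(5) hold.

Assume CH, and take $X$ and $Y$ from Theorem \ref{Cthm}. The uncountable set
$X$ has all seven properties. It is also hereditarily Menger: a continuous map
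from a subset of $X$ into $\w^\w$ extends to a Borel map on $X$, so its range
is not dominating, and Hurewicz's characterization applies. Thus (1) holds.

The square $X^2$ has $\w^\w$ as a Borel image, so it has none of the seven
properties. Thus (2), (3) and (4) fail.

Finally, $\sfin(\BO,\BO)$ implies its open version $\sfin(\Omega,\Omega)$,
which implies that all finite powers are Menger \cite[Theorem 3.9]{JMSS}. So
$Y$ satisfies neither $\sfin(\BO,\BO)$ nor $\sone(\BO,\BO)$, and (5) fails.
\end{proof}

\end{document}
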